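\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\def\cc{\mathbb C}\def\ee{\mathbb E}\def\one{\mathbf 1}
\def\H{\mathcal H}\def\K{\mathcal K}\def\Q{\mathcal Q}\def\N{\mathcal N}
\def\h{\mathfrak h}\def\tr{\mathrm{Tr}}\def\id{\mathrm{Id}}
\def\supp{\mathrm{supp}\,}
\def\bs{\boldsymbol\sigma}\def\br{\boldsymbol\rho}
\def\bj{\mathbf j}\def\bk{\mathbf k}\def\bu{\mathbf u}\def\bx{\mathbf x}
\def\out{\mathrm{out}}\def\inn{\mathrm{in}}
\def\av#1{\langle #1\rangle}
\def\proj#1{|#1\rangle\langle #1|}
\def\pre{\noindent{\bf Proof: }}
\def\fin{\hfill$\Box$\medskip}

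\title{Irreducible decompositions and second-order asymptotics of blind quantum compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}
We determine the scale of the second-order term in the blind compression of every finite-dimensional memoryless quantum source. Let $S$ be the Koashi--Imoto rate. At any fixed fidelity, $n$ copies cost $nS-\Theta(\sqrt n\log n)$ if one class in the irreducible decomposition of the source is accessible from another, and $nS+O(\sqrt n)$ otherwise. For ensembles of pure states we compute the coefficient of $\sqrt n$, left open by Datta and Leditzky, under a condition that is generic when there are more signals than dimensions. We also prove the exponential strong converse for all sources on separable Hilbert spaces.

\section{Introduction}

A memoryless quantum source emits $n$ independent systems, each correlated with a reference. In blind compression, an encoder who holds only the systems stores them in a memory of dimension $M$, and a decoder must restore the joint state with fidelity at least $f$. For pure signals the optimal rate $\frac1n\log M$ is the von Neumann entropy \cite{Sch}. For mixed signals Koashi and Imoto \cite{KI1} showed that it is the entropy $S$ that remains once a redundant part is discarded, and this was extended to quantum references in \cite{KW}. After the pure case \cite{Win} and partial results in \cite{Kh}, Kuroiwa \cite{Kuro} recently proved that, in finite dimension, the fidelity decays exponentially at every rate below $S$.

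The next question is the size of $\log M-nS$ at fixed $f$. For ensembles of pure states, Datta and Leditzky \cite{DL} found a Gaussian term of order $\sqrt n$ when the encoder is told which signal was emitted. In the blind case their upper and lower bounds do not match, and finding the coefficient is stated as an open problem in \cite{Led}. The case of a purifying reference was solved in \cite{AR}. For mixed sources, to our knowledge, even the order of the correction was unknown. The difficulty is that $S$ is defined through the channels that preserve the source exactly, and is very sensitive to errors (see \cite{ALT}), whereas a code may have an error close to one.

Our starting point is the decomposition of a quantum channel into minimal enclosures, with the resulting description of its invariant states. It is due to Baumgartner and Narnhofer \cite{BN} in finite dimension and to Carbone and Pautrat \cite{CP} on separable spaces. It splits a source into classes, and it lets us count the sites at which a code fails to respect them. We call these sites defects. We show that a code of fixed fidelity has $O(\sqrt n)$ defects with probability bounded below. A defect inside a class saves a bounded amount of memory. A defect that changes the class can save an amount of order $\log n$, but it can be used often only if it leaves the support of the source invariant.

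This gives three results. Theorem \ref{theo_dichotomy} decides, for every finite-dimensional source, between a correction $O(\sqrt n)$ and a negative correction of exact order $\sqrt n\log n$. Theorem \ref{theo_pure} answers the question of Datta and Leditzky for the ensembles that we call rigid, which include all qubit ensembles with at least three distinct states. The coefficient is a quantile of the maximum of two correlated Gaussian variables. Theorem \ref{theo_infinite} extends the unassisted strong converse of \cite{Kuro} to infinite dimension, with no energy or moment condition. We do not compute the second-order constants for mixed sources or for non-rigid ensembles.

Section \ref{sec_codes} defines sources and codes, and section \ref{sec_dec} decomposes a source into classes. Section \ref{sec_defects} bounds the number of defects, from which section \ref{sec_infinite} deduces the strong converse. Sections \ref{sec_lower} and \ref{sec_upper} contain the finer lower and upper bounds. The second-order theorems are in section \ref{sec_main}, and examples in section \ref{sec_examples}.

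\section{Sources and codes}\label{sec_codes}

Hilbert spaces are separable, logarithms are natural, and $\|\cdot\|_p$ is the Schatten norm. An \emph{operation} is a map $\Phi(a)=\sum_iV_iaV_i^*$ on trace-class operators with $\sum_iV_i^*V_i\le\id$. It is a \emph{channel} if equality holds. Any member of such a family $(V_i)$ is called a Kraus operator of $\Phi$. When an operator or a map acts on one tensor factor, we omit the identity on the others.

The fidelity of two nonnegative trace-class operators is $F(a,b)=\|\sqrt a\sqrt b\|_1^2$. It is multiplicative and does not decrease under channels, and $\sqrt F$ is subadditive in each argument. If $a$ is a state with support projection $P_a$, and $X$ is bounded, positive and invertible, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_fid}
F(a,b)\le\tr(aX)\,\tr(bX^{-1}),\qquad F(a,b)\le\tr(bP_a).
\end{equation}

\begin{defi}
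A source is a state $\rho$ on $\H\otimes\K$ whose marginal $\sigma$ on $\H$ is faithful. We write $\br=\rho^{\otimes n}$ and $\bs=\sigma^{\otimes n}$. The fidelity of an operation $\Phi$ on $\H^{\otimes n}$ is $F(\Phi)=F(\br,\Phi(\br))$.
\end{defi}

Faithfulness is obtained by restricting to $\supp\sigma$. An ensemble $(p_x,\rho_x)$ is the source $\sum_xp_x\,\rho_x\otimes\proj x$. A source is called finite-dimensional if both $\H$ and $\K$ are.

\begin{defi}
A code of length $n$ and size $M$ is a channel $\Phi=\mathcal D\circ\mathcal E$, where $\mathcal E$ is a channel from $\H^{\otimes n}$ to $\cc^M$ and $\mathcal D$ is a channel from $\cc^M$ to $\H^{\otimes n}$. For $f\in(0,1)$, $M_n(f)$ is the least size of a code of length $n$ with $F(\Phi)\ge f$.
\end{defi}

We denote by $(A_i)$ and $(A'_l)$ Kraus families of $\mathcal E$ and $\mathcal D$. The size will enter our estimates through the identity $\sum_l\|A'_l\|_2^2=M$.

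\section{Irreducible decomposition of a source}\label{sec_dec}

An enclosure of a channel is a closed subspace invariant under its Kraus operators. We use the results of \cite[Sections 4 and 7]{CP} in the following form.

\begin{theo}[Carbone--Pautrat]\label{theo_CP}
Let $\Psi$ be a channel on $\H$ with a faithful invariant state. There are an at most countable orthogonal decomposition $\H=\bigoplus_{j\in J}\Q_j\otimes\N_j$ and faithful states $\omega_j$ on $\N_j$ such that:
\begin{enumerate}
\item each $\cc q\otimes\N_j$ with $0\ne q\in\Q_j$ is a minimal enclosure, so that all Kraus operators of $\Psi$ have the form $\bigoplus_j\id\otimes V_j$;
\item all invariant states of $\Psi$ have the form $\bigoplus_ja_j\otimes\omega_j$.
\end{enumerate}
\end{theo}

We say that a channel $\Psi$ on $\H$ \emph{preserves} the source if $\Psi(\rho)=\rho$. Equivalently, $\Psi$ fixes $\rho_Y=\tr_\K\big(\rho\,(\id\otimes Y)\big)$ for every bounded $Y$ on $\K$. One decomposition serves for all such channels. This is the Koashi--Imoto theorem \cite{KI2}, also known in infinite dimension \cite{JP,Kura}. We derive it by the averaging argument of \cite{HJPW}.

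\begin{prop}\label{prop_KI}
There is a decomposition $\H=\bigoplus_j\Q_j\otimes\N_j$ in which $\rho=\bigoplus_j\rho_j\otimes\omega_j$, with $\rho_j\ge0$ on $\Q_j\otimes\K$ and $\omega_j$ a faithful state on $\N_j$, and in which all Kraus operators of all preserving channels have the form $\bigoplus_j\id\otimes V_j$.
\end{prop}

\pre
These Kraus operators form a subset of the unit ball of $\mathcal B(\H)$, which is separable and metrizable in the weak operator topology. Choose a dense sequence in this subset, coming from preserving channels $\Psi_1,\Psi_2,\dots$. Apply Theorem \ref{theo_CP} to $\sum_k2^{-k}\Psi_k$, which fixes $\sigma$. The members of the sequence have the required form, and this form is stable under weak limits. Point 2, applied to the operators $\rho_Y$ with $Y\ge0$, gives the form of $\rho$.
\fin

Measuring $j$ and discarding $\N_j$ turns $\rho$ into the \emph{reduced source} $\bigoplus_j\rho_j$. Measuring $j$ and appending $\omega_j$ turns it back. Composing codes with these two channels shows that both sources have the same optimal fidelity at each length and size. Composing a channel that preserves the reduced source with them, and applying Proposition \ref{prop_KI}, shows that its Kraus operators are scalar on each $\Q_j$ and have no blocks between distinct $\Q_j$.

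\emph{From now on we replace the source by the reduced one.} Thus $\H=\bigoplus_j\Q_j$, the projections $P_j$ on the $\Q_j$ commute with $\rho$, and
\begin{equation}\label{eq_reduced}
\mbox{all Kraus operators of preserving channels have the form }\textstyle\sum_jc_jP_j.
\end{equation}

\begin{defi}
The spaces $\Q_j$ are the classes of the source. For $j\neq k$, the class $\Q_k$ is accessible from $\Q_j$ if there is an operator $V=P_kVP_j\ne0$ such that $V\otimes\id$ leaves $\supp\rho$ invariant.
\end{defi}

Put $Z=-\log\sigma$. The Koashi--Imoto rate is $S=\tr(\sigma Z)\in[0,\infty]$. Let $E_r$ be the spectral projection of $-\log\bs$ on $(-\infty,r]$. Its rank is at most $e^r$, and $\tr(\bs E_r)$ is the probability that a sum of $n$ i.i.d.\ nonnegative variables of mean $S$ is at most $r$. For $r\ge0$, Schumacher's code has size at most $e^r$ and has $E_r$ as a Kraus operator, so that
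\begin{equation}\label{eq_Schumacher}
F(\Phi)\ge\big(\tr\,\bs E_r\big)^2.
\end{equation}
For a word $\bj\in J^n$ we write $P_\bj=\bigotimes_iP_{j_i}$, $p_\bj=\tr(\bs P_\bj)$ and $\sigma_\bj=\bs P_\bj/p_\bj$.

\section{Defects of an operation}\label{sec_defects}

In this section we turn \eqref{eq_reduced} into an inequality for arbitrary operations on $n$ copies.

Let $\h\simeq\H\otimes\overline\H$ be the space of Hilbert--Schmidt operators on $\H$. The vector $\sigma^{1/2}\in\h$ purifies $\sigma$. The map $V\sigma^{1/2}\mapsto V\rho^{1/2}$ extends to an isometry $W$ from $\h$ into the Hilbert--Schmidt operators on $\H\otimes\K$. For bounded $G$ on $\H\otimes\K$ and $B$ on $\H$, define operators on $\h$ by
\[\widehat G\,\xi=W^*(G\cdot W\xi),\qquad R_B\,\xi=\xi B.\]
For a trace-class $\tau$ on $\h$, define $\tau^\out$ and $\tau^\inn$ by $\tr(\tau^\out G)=\tr(\tau\widehat G)$ and $\tr(\tau^\inn B)=\tr(\tau R_B)$. The map $\tau\mapsto\tau^\out$ is a channel that does not change the marginal on $\H$, and $\tau^\inn$ is the transpose of the marginal on $\overline\H$. These constructions are compatible with tensor products.

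For a completely positive map $\Phi=\sum_iV_i\cdot V_i^*$ on $\H^{\otimes n}$, put
\[\tau_\Phi=\sum_i\proj{V_i\bs^{1/2}},\qquad\av O_\Phi=\tr(\tau_\Phi O).\]
Then $\tau_\Phi^\out=\Phi(\br)$ and $\tau_\Phi^\inn=\bs^{1/2}\Phi^*(\id)\bs^{1/2}$. Conversely, a state $\tau=\sum_i\proj{\xi_i}$ with $\tau^\inn=\bs$ equals $\tau_\Phi$ for a channel $\Phi$. Indeed $\sum_i\xi_i^*\xi_i=\bs$, so that $\xi_i=V_i\bs^{1/2}$ with $\sum_iV_i^*V_i=\id$.

\begin{defi}
Let $\Pi$ be the projection of $\h$ on the closed span of the vectors $P_j\sigma^{1/2}$, and $\Pi^\perp=\id-\Pi$. The number of defects is the operator $N=\sum_{i=1}^n\Pi_i^\perp$ on $\h^{\otimes n}$, where $\Pi_i^\perp$ acts on the $i$-th factor.
\end{defi}

By \eqref{eq_reduced}, a preserving channel has no defect. The next lemma is the dual form of this statement.

\begin{lemma}\label{lem_witness}
For every $\eta>0$ there are bounded self-adjoint $G$ and $B$ such that
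\begin{equation}\label{eq_witness}
\tr(\rho G)=\tr(\sigma B)=0,\qquad\Pi^\perp\le\eta\,\id+\widehat G+R_B.
\end{equation}
If $\dim\H<\infty$, one can take $\eta=0$.
\end{lemma}

\pre
Let $\eta>0$. Consider the convex set of triples $(\tau^\out-\rho,\tau^\inn-\sigma,t)$, where $\tau$ is a state on $\h$ and $t\le\tr(\tau\Pi^\perp)$. We claim that $(0,0,\eta)$ is not in its norm closure.

Otherwise there are states $\tau_k$ with $\tau_k^\out\to\rho$, $\tau_k^\inn\to\sigma$ and $\liminf\tr(\tau_k\Pi^\perp)\ge\eta$. Both marginals of $\tau_k$ converge in trace norm. Hence, for each $\varepsilon>0$, one product of two finite-rank projections carries mass at least $1-\varepsilon$ of every $\tau_k$. The sequence is therefore relatively compact in trace norm. A limit point is $\tau_\Psi$ for a preserving channel $\Psi$ with $\av{\Pi^\perp}_\Psi\ge\eta$, which contradicts \eqref{eq_reduced}.

The Hahn--Banach theorem now gives bounded self-adjoint $G,B$ and a real $\lambda$ with
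\[\tr\big((\tau^\out-\rho)G\big)+\tr\big((\tau^\inn-\sigma)B\big)>\lambda(t-\eta)\]
on the whole set. The choice $\tau=\proj{\sigma^{1/2}}$, $t=0$ shows that $\lambda>0$. Dividing by $\lambda$ and centering $G$ and $B$, we obtain \eqref{eq_witness}.

Suppose now that $\dim\H<\infty$. For bounded $Y$ on $\K$ and $t\in(0,1)$, let $X=X_{Y,t}$ be the solution of $(1-t)X\sigma+t\sigma X=\rho_Y$. Expanding the squares gives, for every $V$,
\begin{equation}\label{eq_form}
(1-t)\big\|[X,V]\sigma^{1/2}\big\|_2^2+t\big\|[X^*,V]\sigma^{1/2}\big\|_2^2
=\big\langle V\sigma^{1/2},(\widehat G+R_B)V\sigma^{1/2}\big\rangle,
\end{equation}
where
\begin{align*}
G&=\big((1-t)X^*X+tXX^*\big)\otimes\id-X^*\otimes Y-X\otimes Y^*,\\
B&=\sigma^{-1/2}\big((1-t)X\sigma X^*+tX^*\sigma X\big)\sigma^{-1/2}.
\end{align*}
Taking $V=\id$ shows that $\tr(\rho G)+\tr(\sigma B)=0$. We can thus center $G$ and $B$ without changing $\widehat G+R_B$.

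Let $\mathcal C$ be the set of $V$ on which all the forms \eqref{eq_form} vanish. Some finite sum of these forms has kernel $\mathcal C$. If $\mathcal C\subset\mathrm{span}\{P_j\}$, a multiple of this sum dominates $\Pi^\perp$ and we are done.

To prove the inclusion, let $\Delta(a)=\sigma a\sigma^{-1}$, so that $(1-t)X+t\Delta(X)=\rho_Y\sigma^{-1}$. The span of the $X_{Y,t}$ contains every $\rho_Y\sigma^{-1}$, as one sees by letting $t\to0$, and is therefore $\Delta$-invariant. It is self-adjoint because $X_{Y,t}^*=X_{Y^*,1-t}$. Its commutant is $\mathcal C$, which is then $\Delta$-invariant as well. So $\mathcal C$ is spanned by operators $V$ with $\sigma V=\lambda V\sigma$ for some $\lambda>0$.

Such a $V$ commutes with every $\rho_Y\sigma^{-1}$. This gives $\rho_YV=\lambda V\rho_Y$ and, by taking adjoints, $V^*\rho_Y=\lambda\rho_YV^*$. Consequently $V^*V$ and $VV^*$ commute with $\rho_Y$, and
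\[\lambda V\rho_YV^*+V^*\rho_YV=\rho_Y(VV^*+\lambda V^*V).\]
For small $\varepsilon>0$, the channel with Kraus operators $\sqrt{\varepsilon\lambda}\,V$, $\sqrt\varepsilon\,V^*$ and $(\id-\varepsilon\lambda V^*V-\varepsilon VV^*)^{1/2}$ therefore preserves the source. By \eqref{eq_reduced}, $V\in\mathrm{span}\{P_j\}$.
\fin

The three operators in \eqref{eq_witness} need not commute, but the inequality can still be exponentiated over $n$ copies.

\begin{prop}\label{prop_defects}
Suppose that \eqref{eq_witness} holds for some $\eta\ge0$. There is a constant $C>0$ such that, for all $s\in(0,1]$, all $n$ and all operations $\Phi$ on $\H^{\otimes n}$,
\[F(\Phi)^2\le e^{2n(\eta s+Cs^2)}\,\av{e^{-2sN}}_\Phi.\]
\end{prop}

\pre
Let $O=\widehat{e^{-sG}}$. By \eqref{eq_fid}, $F(\Phi)\le(\tr\,\rho e^{sG})^n\av{O^{\otimes n}}_\Phi$. Write
\[O^{\otimes n}=e^{-sN}\,U^{\otimes n}\,(e^{sR_B})^{\otimes n},\qquad U=e^{s\Pi^\perp}Oe^{-sR_B}.\]
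Since $\tau_\Phi^\inn\le\bs$, the Cauchy--Schwarz inequality gives
\[\av{O^{\otimes n}}_\Phi\le\av{e^{-2sN}}_\Phi^{1/2}\;\|U\|^n\;(\tr\,\sigma e^{2sB})^{n/2}.\]
We have $U=\exp\big(s(\Pi^\perp-\widehat G-R_B)\big)+O(s^2)$ in norm, so $\|U\|\le e^{\eta s}+O(s^2)$ by \eqref{eq_witness}. Finally $\tr\,\rho e^{sG}$ and $\tr\,\sigma e^{2sB}$ are $1+O(s^2)$, because $G$ and $B$ are centered.
\fin

\section{The strong converse in infinite dimension}\label{sec_infinite}

At first order, a union bound on the positions of the defects is enough. We begin with the probability of having none.

\begin{lemma}\label{lem_nodefect}
Every code of length $n$ and size $M$ satisfies, for all $r$,
\[\av{\Pi^{\otimes n}}_\Phi\le2\,\tr(\bs E_r)+2Me^{-r}.\]
\end{lemma}

\pre
Split each vector $A'_lA_i\bs^{1/2}$ by multiplying it on the right by $E_r$ and by $E_r^\perp=\id-E_r$. The squared norms of the first parts add up to $\tr(\bs E_r)$. The vectors $p_\bj^{-1/2}P_\bj\bs^{1/2}$ form an orthonormal basis of the range of $\Pi^{\otimes n}$. The projections of the second parts therefore contribute
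\begin{align*}
\sum_{\bj,i,l}p_\bj^{-1}\big|\tr(A'_lA_i\bs P_\bj E_r^\perp)\big|^2
&\le\sum_{\bj,i,l}p_\bj^{-1}\|A_i\bs^{1/2}P_\bj\|_2^2\,\|P_\bj\bs^{1/2}E_r^\perp A'_l\|_2^2\\
&=\sum_l\|\bs^{1/2}E_r^\perp A'_l\|_2^2\le Me^{-r}.
\end{align*}
We conclude with $\|\xi+\xi'\|^2\le2\|\xi\|^2+2\|\xi'\|^2$.
\fin

\begin{theo}\label{theo_infinite}
Let $\rho$ be a source on separable spaces, with rate $S\in[0,\infty]$. If $R>S$, there are codes of size at most $e^{nR}$ whose fidelity tends to $1$. If $0\le R<S$, there is $\gamma>0$ such that every code of length $n$ and size at most $e^{nR}$ has fidelity at most $e^{-\gamma n}$.
\end{theo}

\pre
The first claim follows from \eqref{eq_Schumacher} and the law of large numbers.

Let $R<R'<S$. Since $Z\ge0$, the Chernoff bound for the lower tail needs no moment condition. It gives $\tr(\sigma^{\otimes k}E_{kR'})\le e^{-\gamma_1k}$ for some $\gamma_1>0$ and all $k$.

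Fix $\delta\in(0,1/2)$ and a set $I$ of $k=n-\lfloor\delta n\rfloor$ sites, and let $\Pi_I=\prod_{i\in I}\Pi_i$. Feeding $\sigma$ into the other inputs of $\Phi$ and discarding the other outputs gives a code $\Phi_I$ of length $k$ and of the same size, with $\av{\Pi_I}_\Phi=\av{\Pi^{\otimes k}}_{\Phi_I}$. We have $\one_{N\le\delta n}\le\sum_I\Pi_I$, and there are at most $e^{nh(\delta)}$ sets $I$, where $h$ is the binary entropy. By Lemma \ref{lem_nodefect},
\[\av{\one_{N\le\delta n}}_\Phi\le2e^{nh(\delta)}\big(e^{-\gamma_1(1-\delta)n}+e^{nR-(1-\delta)nR'}\big)\le4e^{-\gamma_2n}\]
with $\gamma_2>0$, provided $\delta$ is small. Proposition \ref{prop_defects} with $\eta=\delta/2$ gives
\[F(\Phi)^2\le e^{n(\delta s+2Cs^2)}\big(4e^{-\gamma_2n}+e^{-2s\delta n}\big).\]
For a small fixed $s$ this is at most $5e^{-2\gamma n}$ with $\gamma>0$. Applying this bound to the tensor powers of $\Phi$ removes the factor $5$.
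\fin

\section{Codes with few defects}\label{sec_lower}

In sections \ref{sec_lower} to \ref{sec_main} the source is finite-dimensional, and $d=\dim\H$. The union bound loses a power of $n$ for each defect. We now show that only changes of class cause this loss. The tool is a fourth moment inequality, of the type used for quantum hypercontractivity in \cite{MO,TPK}.

\begin{lemma}\label{lem_moment}
There is a constant $C_1\ge1$, depending only on the source, with the following property. If $\bj\in J^n$, $A=AP_\bj$, and $A\sigma_\bj^{1/2}$ is in the range of $\one_{N\le m}$, then
\[\|A\sigma_\bj^{1/4}\|_4\le C_1^m\,\|A\sigma_\bj^{1/2}\|_2.\]
\end{lemma}

\pre
For each $j\in J$ choose $u_{j,0}=P_j,u_{j,1},\dots$ in $\mathcal B(\H)P_j$ such that the $u_{j,a}\sigma_j^{1/2}$ form an orthonormal basis of $\h P_j$. On this space $\Pi$ is the projection on $\sigma_j^{1/2}$. Hence $A=\sum_{\mathbf a}c_{\mathbf a}\bigotimes_iu_{j_i,a_i}$, where the words $\mathbf a$ have at most $m$ nonzero letters and $\sum|c_{\mathbf a}|^2=\|A\sigma_\bj^{1/2}\|_2^2$.

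Expand $\|A\sigma_\bj^{1/4}\|_4^4=\tr(A^*A\sigma_\bj^{1/2}A^*A\sigma_\bj^{1/2})$. Each site contributes a factor
\[\tr\big(u_{j,a}^*u_{j,b}\,\sigma_j^{1/2}\,u_{j,a'}^*u_{j,b'}\,\sigma_j^{1/2}\big).\]
This factor is $1$ if $a,b,a',b'$ all vanish, and $0$ if exactly one of them is nonzero. In the other cases its modulus is at most some $C_0\ge1$.

Let $y_1,\dots,y_n$ be independent, equal to $2C_0$ with probability $1/3$ and to $-C_0$ otherwise. They are centered, and their moments of orders $2$, $3$ and $4$ are at least $C_0$. Comparing term by term,
\[\|A\sigma_\bj^{1/4}\|_4^4\le\ee\,g^4,\qquad g=\sum_{\mathbf a}|c_{\mathbf a}|\prod_{i:\,a_i\ne0}y_i.\]
A multilinear polynomial of degree at most $m$, in independent variables whose atoms all have mass at least $1/3$, satisfies $\|g\|_{L^4}\le3^m\|g\|_{L^2}$ (see \cite[Chapter 10]{OD}). At most $d^{2m}$ of our words have a given support, so $\ee\,g^2\le(2C_0^2d^2)^m\sum|c_{\mathbf a}|^2$.
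\fin

For a code $\Phi$, let $\Phi_\ell$ be the operation with Kraus operators $P_\bk A'_lA_iP_\bj$, where $\bj$ and $\bk$ run over the pairs of words that differ in at most $\ell$ places.

\begin{lemma}\label{lem_few}
Every code of length $n$ and size $M$ satisfies, for all $m$, $\ell$ and $r$,
\[\av{\one_{N\le m}}_{\Phi_\ell}\le2\,\tr(\bs E_r)+2C_1^{2m}\big((1+nd)^\ell Me^{-r}\big)^{1/2}.\]
\end{lemma}

\pre
We split the vectors as in Lemma \ref{lem_nodefect}. It remains to bound $\sum\|\one_{N\le m}\xi\|_2^2$, where $\xi$ runs over the vectors $P_\bk A'_lA_iP_\bj\bs^{1/2}E_r^\perp$.

Since $N$ commutes with $R_{P_\bj}$, we have $\|\one_{N\le m}\xi\|_2=\langle\zeta,\xi\rangle=\langle\zeta E_r^\perp,\xi\rangle$ for a unit vector $\zeta=A\sigma_\bj^{1/2}$ as in Lemma \ref{lem_moment}. Moreover $\sigma_\bj E_r^\perp\le e^{-r}/p_\bj$. H\"older's inequality then gives
\[\|\one_{N\le m}\xi\|_2\le\|\zeta E_r^\perp\|_4\,\|\xi\|_{4/3}\le C_1^m\,(e^{-r}/p_\bj)^{1/4}\,\|\xi\|_1^{1/2}\|\xi\|_2^{1/2}.\]
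We square and sum. By the Cauchy--Schwarz inequality and $\sum\|\xi\|_2^2\le1$,
\[\sum\|\one_{N\le m}\xi\|_2^2\le C_1^{2m}\Big(e^{-r}\sum p_\bj^{-1}\|\xi\|_1^2\Big)^{1/2}.\]
Now $\|\xi\|_1\le\|P_\bk A'_l\|_2\,\|A_iP_\bj\bs^{1/2}\|_2$, and the squares of the last factor sum over $i$ to $p_\bj$. Each $\bk$ is paired with at most $(1+nd)^\ell$ words $\bj$. Hence $\sum p_\bj^{-1}\|\xi\|_1^2\le(1+nd)^\ell M$.
\fin

\begin{prop}\label{prop_lower}
For $f\in(0,1)$, one has $\log M_n(f)\ge nS-O(\sqrt n\log n)$. If no class is accessible from another, then $\log M_n(f)\ge nS-O(\sqrt n)$.
\end{prop}

\pre
Let $\Phi$ be a code of size $M$ with $F(\Phi)\ge f$. The channel $\Phi_n$ is $\Phi$ preceded and followed by the measurement of the classes. This measurement fixes $\br$, so $F(\Phi_n)\ge f$.

Consider any $\ell$ with $F(\Phi_\ell)\ge f/4$. Proposition \ref{prop_defects}, with $\eta=0$ and $s=n^{-1/2}$, gives
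\[f^2/16\le e^{2C}\big(\av{\one_{N\le m}}_{\Phi_\ell}+e^{-2m/\sqrt n}\big).\]
There are thus $\beta>0$ and $m=O(\sqrt n)$, with constants depending only on $f$ and the source, such that $\av{\one_{N\le m}}_{\Phi_\ell}\ge4\beta$. For $j\ne k$ the space $P_k\h P_j$ is orthogonal to the range of $\Pi$. Words differing in more than $m$ places therefore contribute nothing to this average, and we may replace $\ell$ by $\min(\ell,m)$. By Chebyshev's inequality, $\tr(\bs E_r)\le\beta$ for some $r=nS-O(\sqrt n)$. Lemma \ref{lem_few} now yields
\begin{equation}\label{eq_lower}
\log M\ge nS-O(\sqrt n)-\min(\ell,m)\log(1+nd).
\end{equation}
The choice $\ell=n$ proves the first claim.

For the second, let $T=\widehat{P_\rho}$. Then $0\le T\le\id$, and $\xi=V\sigma^{1/2}$ satisfies $\langle\xi,T\xi\rangle=\|\xi\|_2^2$ exactly when $V$ leaves $\supp\rho$ invariant. If no class is accessible from another, the compressions of $T$ to the spaces $P_k\h P_j$, $j\ne k$, have norm at most some $\theta<1$. By \eqref{eq_fid},
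\[F(\Phi_n-\Phi_\ell)\le\av{T^{\otimes n}}_{\Phi_n-\Phi_\ell}\le\theta^\ell.\]
Choose $\ell$, independent of $n$, with $\theta^\ell\le f/4$. The subadditivity of $\sqrt F$ gives $F(\Phi_\ell)\ge f/4$, and \eqref{eq_lower} applies.
\fin

\section{Codes for sources with accessible classes}\label{sec_upper}

When one class is accessible from another, about $\sqrt n$ sites can change class with little loss of fidelity. The encoder will choose these sites so that the word of classes has a prescribed hash value, which then need not be stored. The decoder will hide this constraint by changing further sites at random. This use of hashing follows the ideas of \cite{YAG,BRW}.

For nonnegative matrices $\alpha=(\alpha_u)_{u\in J}$, put
\[H(\alpha)=\tr(\bar\alpha\log\bar\alpha)-\sum_u\tr(\alpha_u\log\alpha_u),\qquad\bar\alpha=\sum_u\alpha_u.\]
This conditional entropy is nonnegative, concave and homogeneous, hence nondecreasing in each $\alpha_u$. In particular, for $u\ne u'$, $a\geq0$ and $c,\delta>0$,
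\begin{equation}\label{eq_entropy}
\alpha_u\ge\delta a\ \mbox{ and }\ \alpha_{u'}\ge ca\quad\Longrightarrow\quad H(\alpha)\ge\tr(a)\,\delta\log(c/\delta).
\end{equation}
The next statement is the leftover hash lemma \cite{TSSR} combined with the nonasymptotic equipartition bound of \cite{TCR}.

\begin{theo}\label{theo_hash}
For $\varepsilon>0$ there are $c_0$ and $n_0$, depending only on $\varepsilon$ and $|J|$, with the following property. Let $\tr\,\bar\alpha=1$, $n\ge n_0$ and $\log L\le nH(\alpha)-c_0\sqrt n$. Then a uniformly random map $g:J^n\to\{1,\dots,L\}$ satisfies
\[\ee\ \frac1L\sum_{z=1}^L\Big\|L\sum_{g(\bu)=z}\alpha_{u_1}\otimes\dots\otimes\alpha_{u_n}-\bar\alpha^{\otimes n}\Big\|_1\le\varepsilon.\]
\end{theo}

\begin{prop}\label{prop_upper}
Suppose that some class is accessible from another. For every $f\in(0,1)$ there is $c>0$ such that $\log M_n(f)\le nS-c\sqrt n\log n$ for all large $n$.
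\end{prop}

\pre
Let $V=P_kVP_j$, with $j\ne k$ and $\|V\|=1$, leave $\supp\rho$ invariant. Fix small $t,\varepsilon>0$ and put $\delta=t/\sqrt n$. Let $\Lambda$ be the channel with Kraus operators $V_0=(\id-\delta V^*V)^{1/2}$ and $\sqrt\delta\,V$.

We first compare $\rho$ with
\[\rho'=\Lambda^2(\rho)=\rho+\delta\,(2V\rho V^*-V^*V\rho-\rho V^*V)+O(\delta^2).\]
The term of order $\delta$ has zero compression to $\ker\rho$, so $\tr(P_\rho\rho')=1-O(\delta^2)$. On self-adjoint operators on $\supp\rho$, the function $b\mapsto\sqrt{F(\rho,b)}$ is smooth near $\rho$, with differential $\frac12\tr$ at $\rho$. Therefore $F(\rho,\rho')=F(\rho,P_\rho\rho'P_\rho)=1-O(\delta^2)$, and
\begin{equation}\label{eq_noise}
\|\rho'^{\otimes n}-\br\|_1=O(t)\quad\mbox{uniformly in }n.
\end{equation}

Next, for $u\in J$, define
\[\Lambda_u=P_u\Lambda(\cdot)P_u,\qquad\alpha_u=\sigma^{1/2}\Lambda^*(P_u)\sigma^{1/2},\qquad\beta_u=\Lambda\circ\Lambda_u(\rho).\]
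Then $\bar\alpha=\sigma$, and $\bar\beta=\rho'$ because $\Lambda(\rho)$ commutes with the $P_u$. We bound both conditional entropies from below.
\begin{itemize}
\item We have $\Lambda^*(P_k)\ge\delta V^*V$ and $\Lambda^*(P_j)\ge\frac12V^*V$. So \eqref{eq_entropy} applies to $\alpha$, with $a=\sigma^{1/2}V^*V\sigma^{1/2}$.
\item We have $\beta_k\ge P_k\rho P_k\ge c_1V\rho V^*$ for some $c_1>0$, by the invariance of $\supp\rho$. Also $\beta_j\ge\delta\,VV_0\rho V_0V^*=\delta\,V\rho V^*+O(\delta^2)$. So \eqref{eq_entropy} applies to $\beta$, with $a=V\rho V^*$, after a modification of size $O(\delta^2)$. By Fannes' inequality this modification changes $H(\beta)$ by $O(\delta^2\log(1/\delta))$.
\end{itemize}
Both entropies are thus at least a constant times $\delta\log(1/\delta)$. For large $n$, Theorem \ref{theo_hash} applies to both families with $\log L\ge c_2\sqrt n\log n$, where $c_2>0$ depends on $t$. We fix a map $g$ for which both averages over $z$ are at most $2\varepsilon$.

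Define completely positive maps and projections by
\[\Psi_z=L\sum_{g(\bu)=z}\Lambda_{u_1}\otimes\dots\otimes\Lambda_{u_n},\qquad E_{r,z}=E_r\sum_{g(\bu)=z}P_\bu.\]
The average of $\Psi_z(\bs)$ over $z$ is $\Lambda(\sigma)^{\otimes n}$, and $\tr(\Lambda(\sigma)Z)=S+O(\delta)$. By Chebyshev's inequality, the average of $\tr(\Psi_z(\bs)E_r^\perp)$ is at most $2\varepsilon$ for some $r=nS+O(\sqrt n)$. The average rank of $E_{r,z}$ is at most $e^r/L$. Markov's inequality then provides one $z$ for which all four of the following hold:
\begin{align*}
\|\tau_{\Psi_z}^\inn-\bs\|_1&\le10\varepsilon,&\|\Lambda^{\otimes n}\circ\Psi_z(\br)-\rho'^{\otimes n}\|_1&\le10\varepsilon,\\
\tr(\Psi_z(\bs)E_r^\perp)&\le10\varepsilon,&\mathrm{rank}\,E_{r,z}&\le5e^r/L.
\end{align*}

It remains to turn $\Psi_z$ into an encoder. The outputs of $\Psi=E_r\Psi_z(\cdot)E_r$ are supported in the range of $E_{r,z}$. We have $\|\tau_\Psi^\inn-\bs\|_1\le20\varepsilon$, and $\|\tau_\Psi-\tau_{\Psi_z}\|_1=O(\sqrt\varepsilon)$ by the gentle measurement lemma. Uhlmann's theorem gives a state $\tau$ on $\mathrm{Ran}\,E_{r,z}\otimes\overline\H{}^{\otimes n}$ with $\tau^\inn=\bs$ and $\|\tau-\tau_\Psi\|_1=O(\sqrt\varepsilon)$. The constants here are absolute. As noted in section \ref{sec_defects}, $\tau=\tau_{\mathcal E}$ for a channel $\mathcal E$ with values in $\mathrm{Ran}\,E_{r,z}$.

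Take $\mathcal E$ as encoder and $\Lambda^{\otimes n}$ as decoder. Since $\tau\mapsto\tau^\out$ contracts the trace norm, \eqref{eq_noise} gives
\[\|\Lambda^{\otimes n}\circ\mathcal E(\br)-\br\|_1=O(t+\sqrt\varepsilon).\]
For $t$ and $\varepsilon$ small enough the fidelity is at least $f$, and the size is at most $5e^r/L$.
\fin

\section{Second-order asymptotics}\label{sec_main}

The last two sections combine into the following alternative.

\begin{theo}\label{theo_dichotomy}
Let $\rho$ be a finite-dimensional source and $f\in(0,1)$.
\begin{enumerate}
\item If no class is accessible from another, then $\log M_n(f)=nS+O(\sqrt n)$.
\item Otherwise there are constants $0<c<C$ such that, for all large $n$,
\[nS-C\sqrt n\log n\le\log M_n(f)\le nS-c\sqrt n\log n.\]
\end{enumerate}
\end{theo}

\pre
Inequality \eqref{eq_Schumacher} and Chebyshev's inequality give $\log M_n(f)\le nS+O(\sqrt n)$. The other three bounds are Propositions \ref{prop_lower} and \ref{prop_upper}.
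\fin

We turn to the setting of \cite{DL}. A signal $x$ is drawn, with positive probabilities, from a finite set of unit vectors spanning $\H$, and $\bx$ is the tensor product of $n$ independent signals. In Proposition \ref{prop_KI}, purity forces each signal to lie in one block and each $\N_j$ to be a line. The source is therefore already reduced. The criterion is now the average fidelity
\[\overline F(\Phi)=\ee\,\big\langle\bx,\Phi(\proj\bx)\,\bx\big\rangle=\av{T^{\otimes n}}_\Phi,\qquad T=\widehat{P_\rho},\]
and $\overline M_n(f)$ is the least size of a code with $\overline F(\Phi)\ge f$.

\begin{defi}
An ensemble of pure states is rigid if, whenever $\H$ is the algebraic direct sum of two subspaces whose union contains all the signals, these subspaces are orthogonal.
\end{defi}

An ensemble is rigid as soon as it contains $d+1$ signals of which any $d$ are linearly independent, since it then has no nontrivial splitting at all. For $d=2$, the only non-rigid ensembles consist of two non-orthogonal states.

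Suppose that $v=\tr(\sigma Z^2)-S^2$ is positive, and set
\[\kappa=v^{-1}\,\mathrm{Var}\big(\langle x,Zx\rangle\big)\in[0,1].\]
Let $\Gamma_\kappa$ be the distribution function of the maximum of two jointly Gaussian standard variables with correlation $\kappa$. It has a continuous positive derivative.

\begin{theo}\label{theo_pure}
For a rigid ensemble of pure states with $v>0$, and every $f\in(0,1)$,
\[\log\overline M_n(f)=nS+\sqrt{nv}\;\Gamma_\kappa^{-1}(f)+O(\log n).\]
\end{theo}

\pre
Let $\phi(r)=\ee\,\|E_r\bx\|^4$. Draw a signal $x$ and measure $Z$ on two copies of it. The two outcomes have mean $S$, variance $v$ and correlation $\kappa$. The number $\phi(r)$ is the probability that both coordinates of a sum of $n$ independent such pairs are at most $r$. The Berry--Esseen theorem for convex sets in the plane \cite{Ben} gives, uniformly in $r$,
\begin{equation}\label{eq_BE}
\phi(r)=\Gamma_\kappa\Big(\frac{r-nS}{\sqrt{nv}}\Big)+O(n^{-1/2}).
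\end{equation}
If $\kappa=1$ the two outcomes coincide, and we use the theorem on the line instead. Schumacher's code has $\overline F\ge\phi(r)$, which proves the upper bound.

For the lower bound, note that $\langle V\sigma^{1/2},TV\sigma^{1/2}\rangle=\ee\,|\langle x,Vx\rangle|^2$. This equals $\|V\sigma^{1/2}\|_2^2$ exactly when all signals are eigenvectors of $V$. Such a $V$ is diagonalizable, and by rigidity its eigenspaces are mutually orthogonal. Its spectral projections are then the Kraus operators of a preserving channel, so $V\in\mathrm{span}\{P_j\}$ by \eqref{eq_reduced}. Thus the fixed space of $T$ is the range of $\Pi$. It follows that $T\le\Pi+\theta\,\Pi^\perp$ for some $\theta\in(0,1)$, and $T^{\otimes n}\le\theta^N$.

Let $\Phi=\mathcal D\circ\mathcal E$ be a code of size $M$ with Kraus operators $V_i$. For $t>0$ write
\[V_i=E_rV_iE_{r+t}+E_r^\perp V_i+E_rV_iE_{r+t}^\perp.\]
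The quantity $\overline F(\Phi)^{1/2}=(\sum_i\ee\,|\langle\bx,V_i\bx\rangle|^2)^{1/2}$ is a seminorm of the family $(V_i)$. We bound its square on each of the three parts.
\begin{itemize}
\item The first part gives at most $\ee\sum_i\|E_r\bx\|^2\|V_iE_{r+t}\bx\|^2\le\phi(r+t)$.
\item For the second, we use $\Phi(\proj\bx)\le\mathcal D(\id)$, as in the usual converse for pure signals. This gives at most $\tr\big(\bs E_r^\perp\mathcal D(\id)\big)\le Me^{-r}$.
\item For the third, take a common eigenbasis $(e_a)$ of $\sigma$ and the $P_j$. The operator $\xi_i=E_rV_iE_{r+t}^\perp\bs^{1/2}$ is a combination of matrix units whose row and column words differ in more than $t/\|Z\|$ places. For $a\ne b$, $|e_a\rangle\langle e_b|$ is orthogonal to the range of $\Pi$. Hence $\xi_i$ is in the range of $\one_{N>t/\|Z\|}$, and $\sum_i\langle\xi_i,T^{\otimes n}\xi_i\rangle\le\theta^{t/\|Z\|}$.
\end{itemize}
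Take $r=\log(nM)$ and $t=\|Z\|\log n/\log(1/\theta)$. Then
\[\overline F(\Phi)^{1/2}\le\phi\big(\log M+O(\log n)\big)^{1/2}+2n^{-1/2},\]
and \eqref{eq_BE} gives the lower bound.
\fin

\begin{remark}
The function $\Gamma_1$ is the standard normal distribution function, which governs visible compression \cite{DL}. The function $\Gamma_0=\Gamma_1^2$ governs compression with a purifying reference \cite{AR}. Theorem \ref{theo_pure} interpolates between them. For a rigid ensemble, blindness costs nothing at order $\sqrt n$ exactly when $\kappa=1$, that is, when every signal is an eigenvector of $\sigma$.
\end{remark}

\begin{remark}
In finite dimension, the converse in Theorem \ref{theo_infinite} is due to Kuroiwa \cite{Kuro}, who also treats entanglement assistance. It gives $\log M_n(f)=nS+o(n)$, which Theorem \ref{theo_dichotomy} refines. Point 2 shows that mixed sources admit, in general, no expansion of the form $nS+b\sqrt n+o(\sqrt n)$. For such sources the optimal cost is eventually below $nS$, however close the fixed fidelity is to $1$.
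\end{remark}

\section{Examples}\label{sec_examples}

In the examples, $\mathcal M$ denotes the algebra $\bigoplus_j\mathcal B(\Q_j)\otimes\id$ of Proposition \ref{prop_KI}.

\begin{example}(commuting and noncommuting signals)
Let $\rho_x=\sum_jp(j|x)\proj{e_j}$, where the functions $p(j|\cdot)$ are pairwise non-proportional. The operators $\rho_x\sigma^{-1}$ belong to $\mathcal M$ and separate the symbols, and dephasing preserves the source. So $\mathcal M$ is the diagonal algebra, and the classes are the symbols. The symbol $k$ is accessible from $j$ exactly when every signal that charges $j$ also charges $k$.

The three uniform distributions on the pairs of $\{1,2,3\}$ therefore have a correction $O(\sqrt n)$. Two distinct commuting faithful qubit states have a correction of order $\sqrt n\log n$. Two noncommuting qubit states have a single class, and the correction is again $O(\sqrt n)$.
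\end{example}

\begin{example}(one average state, all coefficients)
Let $\sigma=\mathrm{diag}(1-q,q)$ with $0<q<1/2$. With probability $\kappa$, emit $e_0$ or $e_1$ with weights $1-q$ and $q$. Otherwise emit one of the three vectors $\sqrt{1-q}\,e_0+e^{2\pi ik/3}\sqrt q\,e_1$, chosen uniformly. This ensemble is rigid, with average state $\sigma$ and parameter $\kappa$. Unlike the visible coefficient, the blind one is thus not a function of $\sigma$.
\end{example}

\begin{example}(rigidity cannot be dropped)
With the same $q$, take the two equiprobable signals $\sqrt{1-q}\,e_0\pm\sqrt q\,e_1$, for which $\kappa=0$. Let $\pi$ be the Bernoulli$(q)$ law on $\{0,1\}^n$. Fix $y\in\mathbb R$, and let $\Omega$ be the set of words spanning the range of $E_r$ for $r=nS+y\sqrt{nv}$. For a law $\nu$ on words $s$, put $\pi'(b)=\sum_s\nu(s)\,(\pi\one_\Omega)(b\oplus s)$ and
\[V_se_b=\big(\nu(s)\,(\pi\one_\Omega)(b\oplus s)/\pi'(b)\big)^{1/2}e_{b\oplus s},\]
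with $0/0=0$. These operators can be completed to a code of size $|\Omega|\le e^r$. By Jensen's inequality,
\[\overline F\ge\sum_s\nu(s)\Big(\sum_b(\pi\one_\Omega)(b\oplus s)\sqrt{\pi(b)/\pi'(b)}\Big)^2\ge\Big(\sum_b\sqrt{\pi(b)\pi'(b)}\Big)^2.\]

Let $s$ be zero with probability $1-w$, and i.i.d.\ Bernoulli$(n^{-1/2})$ otherwise. Then $\pi'=(1-w)\pi\one_\Omega+w\pi''$. The noise raises the weight of a word by $(1-2q)\sqrt n+o(\sqrt n)$ in probability, so $\pi''(\Omega^c)$ has a positive limit. Also $\pi''$ is dominated by the Bernoulli$(q+(1-2q)n^{-1/2})$ law, so $\sum\pi''^2/\pi$ is bounded. H\"older's inequality then gives $\sum_{\Omega^c}\sqrt{\pi\pi''}\ge c>0$ for large $n$. For small $w$,
\[\liminf\overline F\ge\big(\sqrt{1-w}\;\Gamma_1(y)+c\sqrt w\big)^2>\Gamma_0(y).\]
The formula of Theorem \ref{theo_pure} therefore fails for this ensemble.
\end{example}

\begin{example}(displaced thermal states)
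Let $\rho_\pm$ be the displacements by $\pm\alpha\ne0$ of the state proportional to $e^{-\beta a^*a}$ of a bosonic mode, emitted with equal probabilities. The unitaries $\rho_+^{it}\rho_-^{-it}$ belong to $\mathcal M$. Up to phases, they are the displacement operators of amplitudes $2\alpha(1-e^{-i\beta t})$. These amplitudes generate the additive group $\cc$, so $\mathcal M=\mathcal B(\H)$. By Theorem \ref{theo_infinite}, the fidelity decays exponentially at every rate below the entropy of $\frac12(\rho_++\rho_-)$. This threshold tends to infinity with the temperature, although the source carries at most one bit per signal.
\end{example}

\end{document}
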